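\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Arr}{\textup{\textsc{Arrowing}}}
\newcommand{\PP}{\textup{P}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\coNP}{\textup{coNP}}
\newenvironment{claimproof}{\par\noindent\textit{Proof.}}{\hfill$\checkmark$\par\medskip}

\title{The complexity of arrowing a forest versus a graph with a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed graphs $F$ and $H$, the problem $(F,H)$-\Arr{} asks whether every
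red/blue coloring of the edges of an input graph contains a red $F$ or a blue
$H$. We prove that this problem is \coNP-complete whenever $F$ is a forest
having a component with at least three edges and $H$ is any graph containing a
cycle. If $H$ has a cycle of length at least four or two triangles with a common
vertex, the same holds for every forest $F$ that is not a matching. This proves a
conjecture of Hassan for connected graphs exactly one of which is a tree, and
the dichotomy conjecture of Hassan, Hemaspaandra, and Radziszowski for forests
versus $2$-edge-connected graphs. Our main tool is a gadget, called a
\emph{clean determiner}, which forces an edge to be red and can be attached to
other graphs without creating monochromatic copies of the target graphs, even
though these may have cut vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Ramsey's theorem~\cite{Ramsey}, for any two graphs $F$ and $H$, the edges of a
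sufficiently large complete graph cannot be colored red and blue without
creating a red copy of $F$ or a blue copy of $H$. Any graph $G$ with this
property is said to \emph{arrow} the pair $(F,H)$, written $G\to(F,H)$. Much of
graph Ramsey theory asks how small or how sparse such a graph can be. Here we ask
how hard it is to recognize one.

For fixed $F$ and $H$, let $(F,H)$-\Arr{} be the problem of deciding whether an
input graph arrows $(F,H)$. A coloring with no red $F$ and no blue $H$ can be
checked in polynomial time, so the problem lies in \coNP. In 1990,
Burr~\cite{Burr} showed that it is in \PP{} if one of the two graphs is a matching
or if both are stars, and that it is \coNP-complete if each of them is
$3$-connected or a triangle. Earlier, Rutenburg~\cite{Rutenburg} had proved
hardness for the pair $(P_4,P_4)$, where $P_t$ is the path on $t$ vertices.
When $F$ and $H$ are part of the input, the problem is $\Pi_2^p$-complete, by a
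theorem of Schaefer~\cite{Schaefer}.

Burr's reduction uses the \emph{signal senders} of Burr, Erd\H{o}s, and
Lov\'asz~\cite{BEL} and Burr, Ne\v{s}et\v{r}il, and R\"odl~\cite{BNR}. These are
gadgets that tie the colors of two edges together. The connectivity assumption
ensures that no unintended copies of $F$ or $H$ arise when gadgets are glued, and
removing it has been the main obstacle to further progress. Hassan, Hemaspaandra,
and Radziszowski~\cite{HHR} classified all pairs of paths, and they conjectured
that $(F,H)$-\Arr{} is always either in \PP{} or \coNP-complete.

We consider the case in which one graph is a forest and the other contains a
cycle. \L{}uczak~\cite{Luczak} showed that such a pair has infinitely many minimal
arrowing graphs unless the forest is a matching, so there is no finite list of
subgraphs to test for. The closest result on the complexity of these pairs is due
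to Hassan~\cite{Hassan24}. He proved that, for $2$-connected $H$, the problem
$(P_3,H)$-\Arr{} is in \PP{} if $H=K_3$ and \coNP-complete otherwise. He also
transferred hardness to some further pairs, involving stars and cliques with a
pendant edge, and conjectured that hardness of $(P_3,H)$-\Arr{} implies hardness of
$(F,H)$-\Arr{} for every nontrivial $F$. More recently, he used computer search to
find gadgets for small pairs and extended them to other pairs~\cite{Hassan26}.

Our first theorem needs no assumption on $H$ beyond the presence of a cycle.

\begin{theorem}\label{thm:main}
Let $F$ be a forest having a component with at least three edges, and let $H$ be
a graph containing a cycle. Then $(F,H)$-\Arr{} is \coNP-complete.
\end{theorem}

Since $(P_3,K_3)$-\Arr{} is in \PP, three cannot be replaced by two unless
$\PP=\NP$. For the remaining forests, however, a weak condition on $H$ suffices.

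\begin{theorem}\label{thm:small}
Let $F$ be a forest that is not a matching, and let $H$ be a graph containing a
cycle of length at least four or two triangles with a common vertex. Then
$(F,H)$-\Arr{} is \coNP-complete.
\end{theorem}

Together with a matching algorithm, these results give a complete classification
when $H$ is connected and has no bridge.

\begin{theorem}\label{thm:dichotomy}
Let $F$ be a forest and $H$ a $2$-edge-connected graph. Then $(F,H)$-\Arr{} is in
\PP{} if $F$ is a matching, or if $H=K_3$ and every component of $F$ has at most
three vertices. In all other cases it is \coNP-complete.
\end{theorem}

We also obtain the following case of Hassan's conjecture.

\begin{cor}\label{cor:hassan}
Let $F$ and $H$ be connected graphs with $e(F)\geq2$ and $e(H)\geq3$, exactly one
of which is a tree. If $(P_3,H)$-\Arr{} is \coNP-complete, then so is
$(F,H)$-\Arr.
\end{cor}

Indeed, either $F=P_3$ and there is nothing to prove, or the tree has at least
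three edges and Theorem~\ref{thm:main} applies, possibly with the colors
exchanged. Our theorems do leave one family of forests versus graphs with a cycle
unclassified. In this family, all components of $F$ have at most three vertices
and the cycles of $H$ are pairwise disjoint triangles; see
Section~\ref{sec:conclusion}.

The proof has three steps. Let $B$ be a largest block of $H$. We first replace $F$
by a component $T$, and $H$ by a connected subgraph $J$ all of whose blocks are
copies of $B$. For the pair $(T,J)$, we construct a gadget that forces an edge to
be red while keeping its ends away from other red edges and from blue copies
of $B$. Next, we use this gadget to realize prescribed families of color patterns,
and so show that it is hard to distinguish graphs that do not arrow $(T,J)$ from
graphs that arrow it robustly. Finally, we join many copies of an instance by the
remaining blocks of $H$, following a hypergraph of large girth. If the instance
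arrows $(T,J)$ robustly, its many blue copies of $J$ then extend to a blue copy
of $H$.

\medskip
\noindent{\bf Organization of the paper.}
Clean determiners are defined and constructed in Section~\ref{sec:construction}.
Section~\ref{sec:applications} contains the reductions and the proofs of
Theorems~\ref{thm:main}--\ref{thm:dichotomy}. Section~\ref{sec:conclusion}
discusses what remains open, and the appendix proves a standard probabilistic
lemma.

\medskip
\noindent{\bf Notation.}
Graphs are finite and simple, and copies need not be induced. We write $v(G)$ and
$e(G)$ for the numbers of vertices and edges of $G$, and $[n]=\{1,\dots,n\}$. A
\emph{matching} is a graph of maximum degree at most one. A \emph{block} is a
bridge or a maximal $2$-connected subgraph, and a \emph{$2$-cut} is a pair of
vertices whose removal disconnects the graph. When we \emph{attach} a graph at a
vertex or an edge, all its other vertices are new.

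A \emph{coloring} is a red/blue coloring of the edges. It is \emph{$(F,H)$-good} if
it has no red $F$ and no blue $H$, and a graph is \emph{$(F,H)$-good} if it has such
a coloring. A graph with $n\geq1$ vertices and at least $dn$ edges has a subgraph
of minimum degree at least $d$. By greedy embedding,
\begin{equation}\label{eq:forest}
e(G)\geq v(F)\,v(G)>0\quad\text{implies that $G$ contains the forest $F$.}
\end{equation}

\section{Construction of clean determiners}\label{sec:construction}

Fix a $2$-connected graph $B$, and put $g=v(B)$.

\begin{definition}
A \emph{$B$-tree} is a connected graph with at least one edge, all of whose blocks
are isomorphic to $B$.
\end{definition}

The only copies of $B$ in a $B$-tree are its blocks, and they cover its edges.
Hence, if each blue copy of $B$ in a colored graph lies in one of several
vertex-disjoint subgraphs, then so does each blue $B$-tree. We use this
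repeatedly.

In this section, $T$ is a tree with at least one edge, $J$ is a $B$-tree, and
\emph{good} means $(T,J)$-good unless another pair is named.

\begin{definition}\label{def:determiner}
A \emph{clean determiner} for $(T,J)$ is a graph $D$ with an edge $e$ such that the
following hold.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The edge $e$ is red in every good coloring of $D$.
\item\label{D2} There is a coloring of $D$ with no blue $J$ and no red $T$ in $D-e$,
in which $e$ is red, no other red edge meets $e$, and no blue copy of $B$ contains
an end of $e$.
\end{enumerate}
\end{definition}

The coloring in \ref{D2} is good unless $T=K_2$, a case that we include only to
start an induction. Gadgets that force the color of an edge go back to Burr,
Faudree, and Schelp~\cite{BFS}. Conditions like \ref{D2}, which keep the terminals
out of monochromatic copies of a block, were used for cliques with a pendant edge
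by Grinshpun~\cite{Grinshpun} and by Boyadzhiyska, Clemens, and Gupta~\cite{BCG}.
The goal of this section is the following result.

\begin{theorem}\label{thm:determiner}
For every tree $T$ with at least one edge and every $B$-tree $J$, there is a clean
determiner for $(T,J)$.
\end{theorem}

We collect some lemmas on gluing graphs in Section~\ref{sec:gluing}, introduce an
intermediate gadget in Section~\ref{sec:enforcers}, and prove the theorem in
Section~\ref{sec:existence}.

\subsection{Gluing graphs}\label{sec:gluing}

We first show that a clean determiner allows us to precolor edges red. A
\emph{marked graph} is a graph $Y$ with a set of \emph{marked} edges, none of which
lies on a cycle of length at most $g$. In a coloring of a marked graph, the marked
edges are required to be red. Given a clean determiner $D$, let $Y^D$ be the
unmarked graph obtained by attaching a copy of $D$, by its edge $e$, at every
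marked edge of $Y$.

\begin{lemma}\label{lem:marked}
Let $D$ be a clean determiner for $(T,J)$ and $Y$ a marked graph.
\begin{enumerate}[label=(\alph*)]
\item In every good coloring of $Y^D$, the marked edges of $Y$ are red.
\item Extend a coloring of $Y$ to $Y^D$ using the coloring from \ref{D2}. Then every
red tree lies in $Y$ or in one copy of $D-e$, and every blue $B$-tree lies in $Y$
or in one copy of $D$.
\end{enumerate}
In particular, every good coloring of $Y$ extends to a good coloring of $Y^D$.
\end{lemma}

\begin{proof}
Part (a) and the statement on red trees are immediate. Every cycle of length at
most $g$ lies in $Y$ or in one copy of $D$. Otherwise, replacing each of its
segments through a copy of $D$ by the corresponding marked edge would give a
cycle of length at most $g$ in $Y$ through a marked edge. Any two edges of $B$ lie
on a common cycle, so every copy of $B$ also lies in $Y$ or in one copy of $D$. A
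blue copy of the second kind avoids $V(Y)$ by \ref{D2}, and (b) follows.
\end{proof}

Our other constructions glue graphs at single vertices.

\begin{lemma}\label{lem:gluing}
Let $G$ be the union of vertex-disjoint graphs, called \emph{hosts}, and further
graphs, called \emph{connectors}. Suppose that each connector shares at most one
vertex with each host, and that every vertex of two connectors lies in a host. Let
$\Gamma$ be the bipartite graph joining each connector to the hosts that it meets.
If $\Gamma$ has no cycle of length at most $2g$, then the hosts and connectors are
pairwise edge-disjoint. Moreover, every cycle of length at most $g$ in $G$, and
every copy of $B$, lies in one of them.
\end{lemma}

\begin{proof}
An edge common to two connectors would give a $4$-cycle in $\Gamma$, so the pieces
are edge-disjoint. Suppose that a cycle of length at most $g$ lies in no single
piece, and divide it into maximal paths contained in single pieces. The two ends
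of a path in a connector lie in distinct hosts. Two successive paths in connectors
meet a common host, and they belong to distinct connectors, since a connector has
only one vertex in that host. We obtain a closed walk in $\Gamma$ of length at most
$2g$ that never backtracks. Such a walk contains a cycle, a contradiction. The
statement on $B$ follows because any two of its edges lie on a common cycle.
\end{proof}

The graphs $\Gamma$ will come from the next lemma, a variant of the construction
of Erd\H{o}s and Hajnal~\cite{EH}. Feder and Vardi~\cite{FV} used such structures
to control short cycles in reductions. We need the lemma only with constant
parameters, and we prove it in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:tuples}
Let $k\geq2$ and $M\geq1$ be integers, let $\delta>0$, and let $\Lambda$ be a
nonempty finite set. For every sufficiently large $N$, there is a set $\mathcal E$
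of $k$-tuples of distinct elements of $[N]$, each labeled by an element of
$\Lambda$, with the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The incidence graph between $[N]$ and $\mathcal E$ has no cycle of
length at most $2g$.
\item\label{E2} For every $\lambda\in\Lambda$ and all $U_1,\dots,U_k\subseteq[N]$ of
size at least $\delta N$, at least $MN$ tuples with label $\lambda$ lie in
$U_1\times\dots\times U_k$.
\end{enumerate}
\end{lemma}

At one point we must glue copies of $B$ along an edge. This can create new copies
of $B$ when $B$ is not $3$-connected, a difficulty that also arises
in~\cite{GH,Hassan24}. For an edge $uw$ of $B$, let $B_m(uw)$ consist of $m$ copies
of $B$, called \emph{pages}, that share the edge $uw$ and are otherwise disjoint.

\begin{lemma}\label{lem:book}
For every vertex $c$ of $B$, there is an edge $uw$ of $B-c$ such that
\begin{enumerate}[label=(\alph*)]
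\item neither $u$ nor $w$ is adjacent to $c$, or
\item for every $m$, the graph $B_m(uw)-uw$ contains no copy of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the set of vertices other than $c$ that are not adjacent to $c$. If no
edge satisfies (a), then $I$ is independent, so all neighbors of a vertex of $I$
are adjacent to $c$. Assume that this is the case.

Call a $2$-cut of $B$ \emph{open} if its vertices are nonadjacent. Suppose that
$\varphi$ embeds $B$ in $B_m(uw)-uw$. By counting edges, the image is not contained
in one page. As $B$ is $2$-connected, the image contains $u$ and $w$, their preimages
form an open $2$-cut, and each component left by this cut is mapped into one page.

Let $\{p,q\}$ be any open $2$-cut. If $c\notin\{p,q\}$, then a component of
$B-p-q$ that does not contain $c$ lies in $I$. It is therefore a single vertex of
$I$ with neighborhood $\{p,q\}$. If $p=c$, then $q\in I$. In both cases $p$ and $q$
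have a common neighbor. Consequently, an edge that lies in no triangle satisfies
(b), and we may assume that every edge of $B-c$ lies in a triangle.

Now every vertex of $I$ has two adjacent neighbors. By the previous paragraph,
every open $2$-cut has the form $\{c,q\}$ with $q\in I$. If there is no open $2$-cut,
then any edge of $B-c$ satisfies (b). Otherwise, choose $q\in I$ such that
$\{c,q\}$ is a $2$-cut, and a component $A$ of $B-c-q$, so that the graph $B_A$
induced by $V(A)\cup\{c,q\}$ has as few edges as possible. An edge from $q$ to $A$
lies in a triangle, whose third vertex is in $A$. Hence $A$ has an edge $uw$.

We claim that this edge satisfies (b). If not, take $\varphi$ as above. By symmetry,
$\varphi(c)=u$ and $\varphi(q')=w$ for an open $2$-cut $\{c,q'\}$. Let $A'$ be a
component of $B-c-q'$, and let $B_{A'}$ be induced by $V(A')\cup\{c,q'\}$. Then
$\varphi$ embeds $B_{A'}$ in one page, which we identify with $B-uw$. Since $u\in
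V(A)$, the neighbors of $c$ in $A'$ are mapped into $B_A$. Any other vertex $x$ of
$A'$ lies in $I$. It has two adjacent neighbors, and both are neighbors of $c$ in
$A'$. Their images are adjacent vertices of $B_A$, so one of them lies in $A$,
because $cq$ is not an edge. Hence $\varphi(x)$ lies in $B_A$ as well. Thus
$B_{A'}$ embeds in $B_A-uw$, contradicting the choice of $A$.
\end{proof}

\subsection{Enforcers}\label{sec:enforcers}

The following notation is used until the end of Section~\ref{sec:robust}. Let $T'$
be obtained from $T$ by deleting a leaf, and let $r$ be the neighbor of this leaf.
If $J$ has at least two blocks, let $L$ be a block that contains exactly one cut
vertex of $J$, and call this vertex $c$. Otherwise, let $L=J$ and let $c$ be any
vertex. Let $J'$ be obtained from $J$ by deleting the vertices of $L-c$. Thus $J'$
is either the single vertex $c$ or a $B$-tree with fewer blocks than $J$.

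To \emph{seal} a vertex is to attach there a copy of $T'$, by its vertex $r$, and to
mark all edges of this copy. In a good coloring of the resulting marked graph, all
other edges at a sealed vertex are blue.

In a graph with a good coloring, a vertex $z$ is \emph{red-saturated} if attaching a
red pendant edge at $z$ creates a red $T$. It is \emph{blue-saturated} if attaching
a blue copy of $L$ at $z$, by its vertex $c$, creates a blue $J$.

\begin{definition}
An \emph{enforcer} for $(T,J)$ is a good graph $Z$ with a vertex $z$ that is both
red-saturated and blue-saturated in every good coloring of $Z$.
\end{definition}

The name is taken from Schaefer~\cite{Schaefer}, whose enforcers are required to
satisfy only the red condition.

\begin{lemma}\label{lem:enforcer}
If $(T,J)$ has an enforcer, then it has a clean determiner.
\end{lemma}

\begin{proof}
Let $e$ be an edge of $L-c$. Form $D$ from $L$ by attaching a copy of $Z$, by its
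vertex $z$, at every vertex not in $e$. In a good coloring, all edges of $L-e$ are
blue, since each has a red-saturated end. As $c$ is blue-saturated in its copy of
$Z$, the edge $e$ is red. For \ref{D2}, color $e$ red and $L-e$ blue, and give each
copy of $Z$ a good coloring. These copies are vertex-disjoint and avoid $e$. They
contain all blue copies of $B$ and all red edges other than $e$.
\end{proof}

\subsection{Existence of clean determiners}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:determiner}]
By Lemma~\ref{lem:enforcer}, it suffices to construct an enforcer. We use induction
on the sum of $e(T)$ and the number of blocks of $J$. If $T=K_2$, then $J'$ with the
vertex $c$ is an enforcer, since its only good coloring is the all-blue one.
Assume that $e(T)\geq2$. The induction hypothesis provides saturated vertices,
though in unknown places.

\begin{clm}\label{clm:weak}
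There is a good graph $X$ such that every good coloring of $X$ has a red-saturated
vertex and a blue-saturated vertex.
\end{clm}

\begin{claimproof}
Let $D_1$ be a clean determiner for $(T',J)$, let $Y_1$ be $T'$ with all edges
marked, and put $X_1=Y_1^{D_1}$. By Lemma~\ref{lem:marked}(b), the graph $X_1$ is
$(T,J)$-good. By Lemma~\ref{lem:marked}(a), it is not $(T',J)$-good. Hence every
$(T,J)$-good coloring of $X_1$ contains a red $T'$, in which the vertex
corresponding to $r$ is red-saturated.

If $J=L$, then every vertex is blue-saturated, and we take $X=X_1$. Otherwise, let
$D_2$ be a clean determiner for $(T,J')$. Let $Y_2$ be $J'$ with all vertices sealed,
and put $X_2=Y_2^{D_2}$. Coloring $J'$ blue and applying Lemma~\ref{lem:marked}(b)
shows that $X_2$ is $(T,J)$-good. It is not $(T,J')$-good: in such a coloring the
marked edges would be red, and so $J'$ would be blue. Hence every $(T,J)$-good
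coloring of $X_2$ contains a blue $J'$, in which the vertex corresponding to $c$ is
blue-saturated. Let $X$ be the disjoint union of $X_1$ and $X_2$.
\end{claimproof}

We use $X$ to build a graph $G$ that is not good, and then find an enforcer among
its subgraphs. Fix a neighbor $a$ of $c$ in $L$. Let $Y$ be obtained from $J$ by
sealing every vertex except $a$, and let $R$ be the set of marked edges. From now
on we regard $Y$ as an unmarked graph. Every edge of $J$ has a sealed end, so
\begin{equation}\label{eq:Y}
\text{every good coloring of $Y$ has a blue edge in $R$.}
\end{equation}

Apply Lemma~\ref{lem:book} to $L$ and $c$ to obtain an edge $uw$. Put $m=1$ in case
(a) and $m=4v(T)$ otherwise, and let $K=L_m(uw)$. In either case, $K-uw$ contains no
copy of $B$. Let $Y^+$ be obtained by attaching a copy of $K$, by its edge $uw$, at
every edge of $R$. We call the vertices $s_1,\dots,s_k$ of $Y^+$ outside $Y$
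\emph{slots}. A slot is \emph{central} if it corresponds to $c$ in its page. Note
that $k\geq2$.

Take $N$ and $\mathcal E$ from Lemma~\ref{lem:tuples}, with $M=k$,
$\delta=v(X)^{-2}$, and $\Lambda=V(X)^2$. The graph $G$ is constructed as follows.
\begin{enumerate}[label=(\roman*)]
\item Take vertex-disjoint copies $X^1,\dots,X^N$ of $X$.
\item For each $(i_1,\dots,i_k)\in\mathcal E$ with label $(p,q)$, add a new copy of
$Y^+$. Identify its slot $s_j$ with the vertex $q$ of $X^{i_j}$ if $s_j$ is central,
and with the vertex $p$ of $X^{i_j}$ otherwise.
\end{enumerate}

\begin{clm}\label{clm:bad}
The graph $G$ is not good.
\end{clm}

\begin{claimproof}
Suppose that $G$ has a good coloring. By Claim~\ref{clm:weak} and the pigeonhole
principle, there are $p,q\in V(X)$ and $U\subseteq[N]$ with $|U|\geq\delta N$ such
that, for every $i\in U$, the vertex $p$ is red-saturated and $q$ is blue-saturated
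within $X^i$. By \ref{E2}, we can choose $kN$ tuples in $U^k$ with label $(p,q)$.

Consider the copy of $Y^+$ belonging to one of these tuples. By \eqref{eq:Y}, one of
its copies of $K$ has a blue edge $uw$. A page of this copy meets each $X^i$ in at
most one vertex. Hence its edges at noncentral slots are blue, but the page is
not entirely blue, since its central slot is blue-saturated. So each page has a
red edge from its central slot to $u$ or $w$.

In case (a) of Lemma~\ref{lem:book}, no such edge exists, and we are done.
Otherwise, $u$ or $w$ has at least $m/2=2v(T)$ red edges to central slots. Choose one
such vertex for each of the $kN$ tuples. These vertices are distinct, and the
central slots in question are among the $N$ copies of $q$. We obtain a red graph
with at most $2kN$ vertices and at least $2v(T)kN$ edges. It contains $T$ by
\eqref{eq:forest}, a contradiction.
\end{claimproof}

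The edges of $R$ are bridges of $Y$, so the blocks of $Y^+$ are the copies of $K$
and the blocks of $J$. By \ref{E1} and Lemma~\ref{lem:gluing}, every copy of $B$ in
$G$ lies in some $X^i$ or in a block of some copy of $Y^+$. Therefore, in any colored
subgraph of $G$,
\begin{equation}\label{eq:K}
\text{a copy of $K$ whose edge $uw$ is red has no edge in a blue copy of $J$.}
\end{equation}

The \emph{tip} of a copy of $Y^+$ consists of the block $L$ of its graph $J$, the
copies of $T'$ attached to vertices of $L-c$, and the copies of $K$ attached to
these trees. Obtain $G_0$ from $G$ by deleting all edges of the tips, and all their
vertices except the slots and the vertices $c$. Then $G_0$ is good. To see this,
give each $X^i$ a good coloring, color the remaining edges from copies of $R$ red,
and color everything else blue. Every red component lies in some $X^i$ or in a copy
of $T'$. By \eqref{eq:K}, a blue $J$ would lie in the vertex-disjoint union of the
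graphs $X^i$ and the copies of $J'$, which is impossible.

Restore the tips one at a time. By Claim~\ref{clm:bad}, at some step a good graph
$Z$ turns into a graph $Z^+$ that is not good. Let $z$ be the vertex $c$ of the tip
restored at this step. We claim that $Z$, with the vertex $z$, is an enforcer.

Take any good coloring of $Z$. Extend it to $Z^+$ by coloring the new copies of $T'$
red and all other new edges blue. This creates no red $T$, so there is a blue $J$. By
\eqref{eq:K}, it lies in the union of $Z$ and the new block $L$. Hence $z$ is
blue-saturated in $Z$.

Now recolor the edge $za$ of the new block $L$ red. No edge of this block lies in a
blue copy of $B$ any longer, so by \eqref{eq:K} there is no blue $J$. Hence there is
a red $T$, and it uses $za$. As $a$ was not sealed, it is incident with no other red
edge. Thus $z$ is red-saturated in $Z$, which completes the proof.
\end{proof}

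\section{Applications of clean determiners}\label{sec:applications}

In Sections~\ref{sec:nodes} and~\ref{sec:robust}, we prove a robust hardness result
for a tree versus a $B$-tree. There we assume that $e(T)\geq2$ and
$(T,J)\neq(P_3,K_3)$. We deduce Theorems~\ref{thm:main} and~\ref{thm:small} in
Section~\ref{sec:general}, and Theorem~\ref{thm:dichotomy} in
Section~\ref{sec:algorithm}.

\subsection{Clause and variable nodes}\label{sec:nodes}

By Theorem~\ref{thm:determiner} and Lemma~\ref{lem:marked}, we may work with marked
graphs. When describing a coloring, we list only the unmarked edges that are red.

Fix two neighbors $a$ and $b$ of $c$ in $L$. A \emph{link} is a copy of $J$ in which
all vertices except $a$, $b$, and $c$ are sealed. It has the following properties.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} In every good coloring, $ca$, $cb$, or $ab$ is a red edge.
\item\label{L2} Coloring just $ca$ red, or just $cb$, gives a good coloring in which
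neither $a$ nor $b$ lies in a blue copy of $B$.
\end{enumerate}
Here \ref{L2} holds because $L$ is the only block of $J$ containing $a$ or $b$. Thus a
link must pass a red edge to $a$ or to $b$. The next gadgets control which
combinations of such edges can be received.

\begin{definition}
A \emph{node} is a marked graph whose marked edges are bridges, together with a list
of three vertices, called \emph{ports}, that need not be distinct. It \emph{accepts}
a set $A\subseteq[3]$ if it has a good coloring after a new marked pendant edge is
attached at port $i$ for each $i\in A$. A \emph{clause node} accepts exactly the
proper subsets of $[3]$. A \emph{variable node} accepts $\{1\}$ and $\{2,3\}$, but
neither $\{1,2\}$ nor $\{1,3\}$.
\end{definition}

Subsets of accepted sets are accepted. We call the ports $i\in A$ \emph{occupied}.

\begin{lemma}\label{lem:clause}
A clause node exists.
\end{lemma}

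\begin{proof}
\emph{Case 1: $T$ has at least three leaves.} Delete three leaves, mark all remaining
edges, and take the neighbors of the deleted leaves as ports. Occupying all ports
restores $T$, while occupying at most two gives a smaller tree.

\smallskip
\emph{Case 2: $T=P_t$ with $t\geq4$.} Take a link, and attach marked paths with $t-4$
edges at $a$ and at $b$. Let $a^*$ and $b^*$ be their other ends. The ports are $a^*$,
$c$, and $b^*$. Suppose that all three are occupied. A red edge $ca$ or $cb$ lies on
a red path with $t-1$ edges, and a red edge $ab$ lies on one with $2(t-4)+3\geq t-1$
edges. By \ref{L1}, there is no good coloring. If some port is unoccupied, we may
assume by symmetry that it is $c$ or $a^*$. Color $ca$ red. Then there is no blue $J$,
and every red component has at most $t-2$ edges.

\smallskip
\emph{Case 3: $T=P_3$ and $J\neq C_4$.} The graph $J$ has an inclusion-minimal vertex
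cover with at least three vertices. Indeed, if some vertex has degree at least
three, take the complement of a maximal independent set containing it. Otherwise
$J$ is a cycle of length at least five, and every vertex cover has at least three
vertices. Take three vertices of the cover as ports and seal its other vertices. If
all ports are occupied, then $J$ is forced to be blue. If a port is unoccupied, then
by minimality it has a neighbor outside the cover, and we color the edge between
them red.

\smallskip
\emph{Case 4: $T=P_3$ and $J=C_4$.} Take paths $p_1p_2p_3$ and $q_1q_2q_3$, add the
three edges $p_iq_i$, and use $p_1,p_2,p_3$ as ports. This graph has exactly two
$4$-cycles. If all ports are occupied, then $q_1q_2$ and $q_2q_3$ must both be red,
which is impossible. If $p_2$ is unoccupied, color $p_2q_2$ red. If $p_3$ is
unoccupied, color $q_1q_2$ and $p_3q_3$ red, and argue symmetrically for $p_1$.
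\end{proof}

\begin{lemma}\label{lem:variable}
A variable node exists.
\end{lemma}

\begin{proof}
Suppose first that $T$ is not a star. Then it has two leaves with distinct neighbors
$x$ and $y$, where we may assume that $d_T(x)\leq d_T(y)$. Delete these leaves, mark
all remaining edges, and take the ports $x,y,y$. The sets $\{1,2\}$ and $\{1,3\}$
restore $T$, and $\{1\}$ gives a smaller tree. The set $\{2,3\}$ gives a tree on $v(T)$
vertices whose sum of squared degrees exceeds that of $T$, so it is accepted.

Now let $T=K_{1,s+1}$ with $s\geq1$. A coloring has no red $T$ exactly when all red
degrees are at most $s$. To \emph{limit} a vertex is to attach $s-1$ marked pendant
edges there, leaving room for one more red edge. In each of the following cases,
the ports are $x,y_1,y_2$.

\smallskip
\emph{Case 1: $J=K_3$.} Here $s\geq2$. Take triangles $xvy_1$ and $xvy_2$ sharing the
edge $xv$, and limit $x$, $y_1$, and $y_2$. For $\{1\}$, color $vy_1$ and $vy_2$ red. For
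$\{2,3\}$, color $xv$ red. If $x$ and $y_i$ are occupied, then $xvy_i$ is forced to be
blue.

\smallskip
\emph{Case 2: $J$ is not complete multipartite.} Then $J$ has an edge $y_1y_2$ and a
third vertex $w$ adjacent to neither of its ends. Let $x$ be a neighbor of $w$. Limit
these four vertices and seal all others. For $\{1\}$, color $y_1y_2$ red. For
$\{2,3\}$, color $xw$ red. If $x$ and some $y_i$ are occupied, then only two
nonadjacent vertices have room for a red edge, so $J$ is forced to be blue.

\smallskip
\emph{Case 3: $J$ is complete multipartite and $J\neq K_3$.} Since $J$ has minimum
degree at least two, it is $2$-connected. Thus $J=B$ and $v(B)\geq4$. The vertices
outside a $2$-cut of $B$ lie in one part, so they are adjacent to both vertices of
the cut. Hence $B$ is $3$-connected, or it is $K_{2,n}$ or $K_{1,1,n}$ with $n\geq2$.
Choose an edge $xq$, where $x$ has degree two if $B$ is not $3$-connected. Then
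$\{x,q\}$ is not a $2$-cut, so $B-x-q$ has an edge.

Take two copies $B^1$ and $B^2$ of $B$ that share the edge $xq$ and are otherwise
disjoint. Let $y_1y_2$ be an edge of $B^1-x-q$. Let $z\neq x$ be a neighbor of $q$ in
$B^2$, chosen adjacent to $x$ if possible. Limit $x,q,y_1,y_2,z$, and seal all other
vertices. If $x$ is occupied, then $B^2$ forces $qz$ to be red, and then $B^1$ forces
$y_1y_2$ to be red. So neither $\{1,2\}$ nor $\{1,3\}$ is accepted.

For $\{1\}$, color $qz$ and $y_1y_2$ red. For $\{2,3\}$, color $xq$ red. In both
colorings, neither $B^1$ nor $B^2$ is blue, so a blue copy of $B$ would have $\{x,q\}$
as a $2$-cut. Then $B$ is not $3$-connected, and $x$ and $q$ have at least two common
neighbors in this copy. If $B=K_{2,n}$, they have no common neighbor at all. If
$B=K_{1,1,n}$, whose only $2$-cut is an edge, then $xq$ must be blue. But in that
coloring $qz$ is red, so $x$ and $q$ are joined by only one blue path of length two.
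Hence both colorings are good.
\end{proof}

\subsection{Trees versus \texorpdfstring{$B$}{B}-trees}\label{sec:robust}

We reduce from the following form of the PCP theorem~\cite{ALMSS}.

\begin{theorem}[{Feige~\cite[Proposition 2.1.2]{Feige}}]\label{thm:feige}
Consider CNF formulas in which every clause contains three distinct variables and
every variable occurs in exactly five clauses. For some $\varepsilon_0>0$, it is
\NP-hard to distinguish satisfiable formulas of this kind from those in which
every assignment falsifies at least an $\varepsilon_0$-fraction of the clauses.
\end{theorem}

\begin{theorem}\label{thm:robust}
Let $T$ be a tree with at least two edges and $J$ a $B$-tree, with
$(T,J)\neq(P_3,K_3)$. There are constants $\Delta$ and $\varepsilon\in(0,1)$ such that,
for graphs $G$ of maximum degree at most $\Delta$, it is \NP-hard to distinguish
between the following cases:
\begin{enumerate}[label=(\alph*)]
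\item $G$ is $(T,J)$-good;
\item $G-S\to(T,J)$ for every $S\subseteq V(G)$ with $|S|\leq\varepsilon v(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with a formula as in Theorem~\ref{thm:feige}. Replace each variable $x$ by
variables $x_1,\dots,x_{5g}$, add the clauses $\neg x_i\vee x_{i+1}$ with indices
modulo $5g$, and replace the five occurrences of $x$ by $x_g,x_{2g},\dots,x_{5g}$.
After negating some variables, we obtain a formula $\Phi$ in which each variable
occurs once negatively and at most twice positively. The incidence graph between
its variables and clauses has no cycle of length at most $2g$.

This transformation preserves satisfiability and multiplies the number of clauses
by $1+3g$. If an assignment falsifies $t$ clauses of $\Phi$, then setting $x=x_g$
falsifies at most $5t$ of the original clauses. Hence the gap persists for $\Phi$,
with a constant $\varepsilon_1>0$ in place of $\varepsilon_0$.

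We construct a marked graph $Y$ as follows.
\begin{enumerate}[label=(\roman*)]
\item For each variable, take a variable node. Assign port $1$ to the negative
occurrence, and distinct ports from $\{2,3\}$ to the positive occurrences.
\item For each clause of size three, take a clause node, and assign its ports to the
three occurrences. For each clause of size two, take a variable node and use only
ports $1$ and $2$. In both cases, the node accepts exactly the proper subsets of the
ports in use.
\item For each occurrence, add a link. Identify $a$ with its port in the node of the
variable, and $b$ with its port in the node of the clause.
\end{enumerate}
By Lemma~\ref{lem:gluing}, every cycle of length at most $g$ and every copy of $B$
lies in one node or one link. In particular, $Y$ is indeed a marked graph. Let
$G=Y^D$, where $D$ is a clean determiner for $(T,J)$. Then $G$ has bounded maximum
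degree, and $v(G)$ is linear in the number of clauses.

Suppose that $\Phi$ has a satisfying assignment. In each link, color $ca$ red if the
corresponding literal is true, and color $cb$ red otherwise. Each node receives red
pendant edges at a set of ports that it accepts, and we color it accordingly.
There is no red $T$. By \ref{L2}, the blue copies of $B$ in links avoid all nodes, so
every blue $B$-tree lies in one node or one link. The coloring is therefore good, and
it extends to $G$ by Lemma~\ref{lem:marked}.

Conversely, suppose that $G-S$ has a good coloring. Call a node or link \emph{intact}
if $S$ avoids it and all determiners attached to its marked edges. A vertex of $S$
spoils at most one node and three links. Call a clause \emph{intact} if its node,
its links, and the nodes of its variables are intact. All but at most $12|S|$ clauses
are intact.

By \ref{D1}, the marked edges of intact nodes and links are red. We say that an
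intact link \emph{points} to its port $a$ if $ca$ or $ab$ is a red edge, and likewise
for $b$. By \ref{L1}, it points to at least one of them. Different links at a node
lead to different nodes, so the red edges in question have distinct ends outside
that node. Hence an intact node accepts the set of its ports to which intact links
point.

Set a variable to true exactly when an intact link points to port $2$ or $3$ of its
node. For an intact clause, some link does not point to the node of the clause, so it
points to the node of a variable. If the occurrence is positive, this variable is
true. If it is negative, then no intact link points to port $2$ or $3$ of that node,
so the variable is false. Thus all intact clauses are satisfied. If every assignment
falsifies at least an $\varepsilon_1$-fraction of the clauses, it follows that
$|S|>\varepsilon v(G)$ for a suitable constant $\varepsilon>0$.
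\end{proof}

\subsection{Forests versus arbitrary graphs with a cycle}\label{sec:general}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
Let $B$ be a block of $H$ with the largest number of edges, and put $g=v(B)$. As $H$
contains a cycle, $B$ is $2$-connected. Call a block of $H$ \emph{large} if it is
isomorphic to $B$, and \emph{small} otherwise. Let $H_1$ and $H_2$ be the spanning
subgraphs of $H$ formed by the edges of the large and of the small blocks,
respectively. Then $H_2$ contains no copy of $B$. We call the components of $H_1$
\emph{cells}. Each cell is a $B$-tree or a single vertex. Let $\kappa$ be the number
of cells, and put $k=v(H)$.

Let $\mathcal T$ consist of the components of $F$ that are not isomorphic to a proper
subgraph of another component. Define $\mathcal J$ in the same way from the cells.
Every member of $\mathcal T$ has at least two edges, and every member of $\mathcal J$
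is a $B$-tree. Under the hypothesis of Theorem~\ref{thm:main}, we have
$P_3\notin\mathcal T$. Under that of Theorem~\ref{thm:small}, either $B\neq K_3$ or
some cell properly contains a triangle, so $K_3\notin\mathcal J$. Thus
Theorem~\ref{thm:robust} applies to every pair in $\mathcal T\times\mathcal J$. Among
these finitely many pairs, choose $(T,J)$ so that the class of graphs arrowing it is
minimal under inclusion.

A \emph{position} in a graph $G$ is an embedding of $H_1$ in $G$. Given a coloring, a
position is \emph{blue} if it maps all edges of $H_1$ to blue edges.

\begin{clm}\label{clm:positions}
For some constant $\eta>0$, it is \NP-hard to distinguish between the following cases
for a graph $G$:
\begin{enumerate}[label=(\alph*)]
\item $G$ is $(T,J)$-good;
\item $G$ has at least one position, and in every coloring of $G$ with no red $F$, at
least an $\eta$-fraction of the positions are blue.
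\end{enumerate}
\end{clm}

\begin{claimproof}
Consider a pair in $\mathcal T\times\mathcal J$ whose class of arrowing graphs differs
from that of $(T,J)$. By minimality, some $(T,J)$-good graph arrows this pair. Let $A$
be a disjoint union of such graphs, one for each of these pairs. Given an instance
$G_0$ of Theorem~\ref{thm:robust} on $n$ vertices, let $G$ be the disjoint union of
$G_0$ and $n$ copies of $A$. We may assume that $n$ is large, as instances of bounded
size can be solved directly. If $G_0$ is $(T,J)$-good, then so is $G$.

Suppose that $G_0$ is in case (b) of Theorem~\ref{thm:robust}. Then $G-S$ arrows every
pair in $\mathcal T\times\mathcal J$ whenever $|S|\leq\varepsilon n$. Take a coloring
of $G$ with no red $F$, and greedily select disjoint red copies of the components of
$F$. This process fails at some point. Hence there is a set $S_0$ of at most $v(F)$
vertices such that some member of $\mathcal T$ has no red copy in $G-S_0$. For every
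$S\supseteq S_0$ with $|S|\leq\varepsilon n$, the graph $G-S$ therefore contains a blue
copy of every member of $\mathcal J$, and so of every cell.

We can thus find $\Omega(n)$ vertex-disjoint blue copies of $H_1$ greedily. Taking each
cell from a different copy gives $\Omega(n^\kappa)$ blue positions. Since $G$ has
bounded maximum degree and $O(n)$ vertices, there are only $O(n^\kappa)$ positions
in all.
\end{claimproof}

Let $G$ be an instance of Claim~\ref{clm:positions}, and let $d$ be its number of
positions. We construct in polynomial time a graph $\widetilde G$ that is $(F,H)$-good
in case (a) and arrows $(F,H)$ in case (b). If $d=0$, we are in case (a) and take
$\widetilde G=G$. Assume that $d\geq1$.

Take $N\geq4\kappa/\eta$ and $\mathcal E$ from Lemma~\ref{lem:tuples}, with a single
label and with
\[
M=k\,v(F),\qquad \delta=\frac{\eta}{4\kappa(k+1)}.
\]
Both $N$ and $\mathcal E$ are independent of $G$. We index the coordinates of the
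tuples by $V(H)$.

\begin{clm}\label{clm:groups}
In time polynomial in $d$, one can construct an $N$-uniform hypergraph $\mathcal Q$ of
maximum degree $d$ in which at least half of the vertices have degree $d$, and whose
incidence graph has no cycle of length at most $2g$.
\end{clm}

\begin{claimproof}
Start with $2N(dN)^{g+1}$ isolated vertices. Greedily choose a maximal set of vertices
of degree less than $d$ that are pairwise at distance more than $g$. If this set has
at least $N$ elements, make $N$ of them into an edge and repeat. No short cycle is
created. When the process stops, every vertex of degree less than $d$ is within
distance $g$ of a set of fewer than $N$ vertices. There are at most $N(dN)^{g+1}$ such
vertices.
\end{claimproof}

The graph $\widetilde G$ is now obtained as follows.
\begin{enumerate}[label=(\roman*)]
\item For each vertex $x$ of $\mathcal Q$, take a new copy $G_x$ of $G$. Assign distinct
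positions $\varphi_{x,Q}$ in $G_x$ to the edges $Q$ containing $x$.
\item For each edge $Q=\{x_1,\dots,x_N\}$ of $\mathcal Q$ and each tuple
$(i_v)_{v\in V(H)}\in\mathcal E$, add a copy of $H_2$ in which $v$ is represented by
$\varphi_{x_{i_v},Q}(v)$. Call this copy a \emph{connector} of $Q$.
\end{enumerate}
Each connector has its $k$ vertices in $k$ different graphs $G_x$. Consider a cycle of
length at most $2g$ in the incidence graph between the graphs $G_x$ and the connectors.
By \ref{E1}, its connectors do not all belong to the same edge of $\mathcal Q$. Merging
consecutive connectors that belong to the same edge gives a closed walk in the
incidence graph of $\mathcal Q$ that never backtracks and has length at most $2g$. This
contradicts Claim~\ref{clm:groups}, so Lemma~\ref{lem:gluing} applies to $\widetilde G$.

In case (a), give each $G_x$ a $(T,J)$-good coloring and color all connectors blue.
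There is no red $T$, and hence no red $F$. The connectors contain no copy of $B$, so
every blue $B$-tree lies in some $G_x$. Thus there is no blue $J$, and hence no blue $H$.

In case (b), take a coloring of $\widetilde G$ with no red $F$. We shall find a blue $H$.
At a vertex $x$ of degree $d$ in $\mathcal Q$, all positions of $G_x$ have been assigned.
Hence $\varphi_{x,Q}$ is blue for at least an $\eta/2$-fraction of all incident pairs
$(x,Q)$. Fix an edge $Q=\{x_1,\dots,x_N\}$ for which at least $\eta N/2$ of the positions
$\varphi_i=\varphi_{x_i,Q}$ are blue. Among the indices of these positions, choose
pairwise disjoint sets $W_C$, one for each cell $C$, with
\[
|W_C|\geq\frac{\eta N}{4\kappa}=(k+1)\delta N.
\]

The connectors of $Q$ are edge-disjoint and together have at most $kN$ vertices. By
\eqref{eq:forest}, fewer than $MN$ of them contain a red edge. Call a tuple of
$\mathcal E$ \emph{blue} if its connector in $Q$ is entirely blue. By \ref{E2},
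\begin{equation}\label{eq:blue}
\text{every product of $k$ subsets of $[N]$, each of size at least $\delta N$, contains a blue tuple.}
\end{equation}

Contracting the cells of $H$ gives a graph whose blocks are the small blocks of $H$. Thus
each small block meets each cell in at most one vertex, and the incidence graph between
cells and small blocks is a forest. Root each component of this forest at a cell.
Working from the leaves toward the roots, we define sets $U_C\subseteq W_C$ of size at
least $\delta N$.

Let $A$ be a child block of a cell $C$, and let $v_0$ be their common vertex. Say that
$i\in W_C$ \emph{extends to $A$} if there is a blue tuple $(i_v)$ such that $i_{v_0}=i$
and, for every other vertex $v$ of $A$, the index $i_v$ lies in $U_{C'}$, where $C'$ is
the cell of $v$. Fewer than $\delta N$ indices fail to extend to $A$. Otherwise, we could
apply \eqref{eq:blue} to the set of these indices and the sets $U_{C'}$, taking $[N]$ in
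the remaining coordinates. Let $U_C$ consist of the indices in $W_C$ that extend to all
child blocks of $C$. There are at most $k$ such blocks, so $|U_C|\geq\delta N$.

Finally, choose $i(C)\in U_C$ arbitrarily for each root. Proceeding toward the leaves,
use the blue tuples above to choose $i(C)\in U_C$ for all other cells. Map each vertex $v$
of a cell $C$ to $\varphi_{i(C)}(v)$. This map is injective because the sets $W_C$ are
disjoint. Each cell is mapped by a blue position, and each small block is mapped into a
blue connector. We have found a blue copy of $H$, so $\widetilde G\to(F,H)$.

Thus $(F,H)$-\Arr{} is \coNP-hard, and it belongs to \coNP.
\end{proof}

\subsection{The polynomial cases}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The only $2$-edge-connected graph whose cycles are pairwise disjoint triangles is $K_3$.
Hence the hardness statement follows from Theorems~\ref{thm:main} and~\ref{thm:small}.
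The case of a matching is due to Burr~\cite{Burr}.

It remains to give an algorithm when $H=K_3$ and all components of $F$ have at most three
vertices. We may assume that the input $G$ has at least $v(F)$ vertices, and hence that
$F$ has no isolated vertices. Put $f=v(F)$. We must decide whether $G$ has an $F$-free
subgraph that contains an edge of every triangle. For $S\subseteq V(G)$, let $E_S$ be the
set of edges meeting $S$. We use the following observation: a vertex of degree at least
$f+2$ can serve as the center of any component of $F$, with leaves avoiding any $f$ given
vertices.

Suppose that such a subgraph $R$ exists, and choose it to be maximal. Let $S$ be the set
of vertices of degree at least $f+2$ in $R$. By the observation, $|S|<f$. Moreover,
$E_S\subseteq R$. Indeed, if adding an edge at $x\in S$ created a copy of $F$, we could
replace the component using that edge by a star of $R$ centered at $x$.

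Let $R_0$ be the union of the components of $R-S$ that have at least three vertices. A
maximal family of disjoint copies of $P_3$ in $R_0$ has fewer than $f$ members, and every
vertex of $R_0$ is within distance two of one of them. Hence $v(R_0)\leq3f(f+2)^2$. The
remaining edges of $R$ form a matching in $G'=G-S-V(R_0)$.

The algorithm tries all triples $(S,R_0,M_0)$ of the following form. The set $S$ consists
of fewer than $f$ vertices of degree at least $f+2$ in $G$, the graph $R_0\subseteq G-S$
has at most $3f(f+2)^2$ vertices, $M_0$ is a matching of at most $f$ edges in $G'$, and
$E_S\cup R_0\cup M_0$ is $F$-free. There are polynomially many such triples. If $|M_0|<f$,
it tests whether $E_S\cup R_0\cup M_0$ has an edge in every triangle. If $|M_0|=f$, it
tests whether $E_S\cup R_0\cup M$ has an edge in every triangle for some matching $M$ of
$G'$. By the above, some test succeeds if $R$ exists.

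Conversely, if $|M_0|=f$, then $E_S\cup R_0\cup M$ is $F$-free for every matching $M$ of
$G'$. Otherwise, take a copy of $F$ in it. Replace the components lying in $M$ by edges of
$M_0$, and then replace those meeting $S$ by stars centered in $S$. This gives a copy of
$F$ in $E_S\cup R_0\cup M_0$, a contradiction. So every successful test yields a subgraph
as required.

The last test is carried out as in Hassan's algorithm for $(P_3,K_3)$~\cite{Hassan24}.
Consider the triangles with no edge in $E_S\cup R_0$, and weight each edge of $G'$ by the
number of these triangles containing it. A matching has at most one edge in any triangle.
It therefore has an edge in each of them exactly when its weight equals their number, and
this is decided by computing a matching of maximum weight~\cite{Edmonds}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have shown that arrowing a forest $F$ versus a graph $H$ with a cycle is
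\coNP-complete, unless $F$ is a matching, or all components of $F$ have at most three
vertices and the cycles of $H$ are pairwise disjoint triangles. For the last family, our
method leads to the pair $(P_3,K_3)$, which is tractable. Any hardness in this family
must therefore come from the bridges of $H$, which our reduction simply colors blue. We
have not classified these pairs, and the main case is the following.

\begin{question}
For which connected graphs $H$ whose cycles are pairwise disjoint triangles is
$(P_3,H)$-\Arr{} solvable in polynomial time?
\end{question}

The graphs $\widetilde G$ in Section~\ref{sec:general} have unbounded maximum degree,
because a vertex of $G$ may lie in many positions. By Theorem~\ref{thm:robust}, bounded
degree suffices when $F$ is a tree and all blocks of the connected graph $H$ are
isomorphic.

\begin{question}
Do Theorems~\ref{thm:main} and~\ref{thm:small} hold for input graphs whose maximum degree
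is bounded in terms of $F$ and $H$?
\end{question}

\appendix
\section{Existence of sparse systems of tuples}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:tuples}]
Choose a constant $C$ with $C(\delta/2)^k/|\Lambda|\geq8(M+k)$. Select each $k$-tuple of
distinct elements of $[N]$ independently with probability $p=CN^{1-k}$, and give each
selected tuple an independent uniformly random label.

Fix $\lambda\in\Lambda$ and sets $U_1,\dots,U_k$ of size at least $\delta N$. For large $N$,
their product contains at least $(\delta N/2)^k$ tuples of distinct elements. The number of
selected tuples in the product with label $\lambda$ is therefore binomial with mean at least
$8(M+k)N$. By the Chernoff bound, it is less than $4(M+k)N$ with probability at most
$e^{-(M+k)N}$. There are at most $|\Lambda|2^{kN}$ choices of $\lambda$ and the sets, so with
probability tending to one this happens for none of them.

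For $2\leq j\leq g$, the expected number of cycles of length $2j$ in the incidence graph is at
most $N^j(k^2N^{k-2}p)^j=(k^2C)^j$. By Markov's inequality, with probability tending to one
there are at most $N$ cycles of length at most $2g$. Fix an outcome with both properties, and
delete one tuple from each such cycle. The remaining tuples satisfy \ref{E1}. They also
satisfy \ref{E2}, since $4(M+k)N-N\geq MN$.
\end{proof}

\end{document}
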